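\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,tikz,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Refl}{\mathscr{R}}
\newcommand{\UUU}{\mathsf{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\length}{length}

\title{Self-expanders of positive genus from a least area disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shao and Zou proved that a sufficiently flat cone in $\R^3$ with three graphical sheets and the symmetries of the genus $g$ Costa--Hoffman--Meeks surface is the asymptotic cone of a connected self-expander of genus $g$. We give a short proof based on the classical Plateau problem. We minimize the Dirichlet energy once, among maps of a rectangle, and reflect the minimizer. The flatness constant is explicit.
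\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and the main result}
A surface $\Sigma\subset\R^3$ with position vector $X$ is a \emph{self-expander} if its mean curvature vector equals $\frac12X^\perp$, that is, if $t\mapsto\sqrt t\,\Sigma$ is a mean curvature flow. Equivalently, $\Sigma$ is minimal for the following metric, whose area we denote by $E$:
\begin{equation}
g_{Exp}:=e^{|X|^2/4}g_{Euc},\qquad E[\Sigma]:=\int_\Sigma e^{|X|^2/4}\,d\Hcal^2 .
\end{equation}

Ecker and Huisken \cite{EH} constructed graphical self-expanders, and Angenent, Ilmanen and Chopp \cite{AIC} studied rotationally symmetric ones. Ilmanen \cite{Ilm} and Ding \cite{Ding} obtained self-expanders asymptotic to prescribed cones by minimizing $E$, without prescribing the topology. The first examples of positive genus are due to Shao and Zou \cite{SZ}, who considered the following cones. We use cylindrical coordinates $(r,\theta,z)$. The group $\Grp[g]$, recalled in Section~\ref{sec:prelim}, is the symmetry group of the Costa--Hoffman--Meeks surface of genus $g$.

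\begin{definition}
For an integer $g\ge1$ and $\delta>0$, let $\Pi[g,\delta]$ be the set of $\Grp[g]$-invariant cones $\Ccal=\Ccal_1\cup\Ccal_2\cup\Ccal_3$ such that the following hold.
\begin{enumerate}[(i)]
\item $\Ccal_i=\{z=r\phi_i(\theta)\}$ for smooth $2\pi$-periodic functions $\phi_1>\phi_2>\phi_3$.
\item $\Ccal\setminus\{0\}\subset\{x^2+y^2>\delta z^2\}$.
\end{enumerate}
\end{definition}

We give a new proof of their main result \cite[Theorem 1.4]{SZ}, with an explicit value of the universal constant.

\begin{theorem}\label{thm:main}
Let $\delta_0=100$. For every $g\ge1$, every cone $\Ccal\in\Pi[g,\delta_0]$ is the asymptotic cone of a complete, connected, properly embedded, $\Grp[g]$-invariant self-expander $\Sigma$ of genus $g$. More precisely, outside a compact set $\Sigma$ is a normal graph over $\Ccal$ of height $O(1/|X|)$, and $\lambda\Sigma\to\Ccal$ smoothly on compact subsets of $\R^3\setminus\{0\}$ as $\lambda\downarrow0$.
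\end{theorem}

\begin{remark}
As in \cite{SZ}, it follows that for each $\epsilon>100$ the cone $\{x^2+y^2=\epsilon z^2\}\cup\{z=0\}$ is the asymptotic cone of self-expanders of every positive genus.
\end{remark}

\subsection*{Earlier proofs}
Shao and Zou minimize $E$ in an equivariant isotopy class. This requires an equivariant Meeks--Simon--Yau theorem with boundary, including a genus bound and regularity along each stratum of the singular set of the group. Their minimizer may be disconnected, in which case they perform a surgery, desingularize with a Scherk surface, and minimize again, possibly many times.

Hoffman, Mart\'in and White \cite{HMW} proved a stronger theorem, which allows non-graphical cones and gives four self-expanders for each of infinitely many genera. They use equivariant degree theory. The total degree is zero, so they split the space of surfaces into open and closed classes. They compute the degree of one class from an existence, uniqueness and stability theorem for a model boundary. We do not recover their additional conclusions. Mramor and Wang \cite{MW} constructed other examples of positive genus, with many ends, by minimizing in isotopy classes.

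The proof below needs no minimization in isotopy classes, desingularization, iteration or degree theory. The topology is that of the parameter domain, and it is fixed from the start.

\subsection*{Idea of the proof of Theorem \ref{thm:main}}
As in \cite{Ilm,Ding,SZ,HMW}, we solve a compact problem and pass to a limit. The Costa--Hoffman--Meeks surface consists of $4(g+1)$ congruent disks \cite{HM90}. We look for one such disk, as a map of a rectangle with two sides on fixed arcs and two sides free on planes of symmetry.

The main tool is a foliation by graphical self-expanders which has the top and middle boundary curves on leaves. It is used twice. First, it is calibrated, and so a single area comparison prevents a minimizing sequence from degenerating. Second, by the maximum principle, each free side of the minimizer meets each leaf at most once. The minimizer is then a least area disk bounded by a Jordan curve on a mean convex domain, and it is embedded by the theorem of Meeks and Yau.

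Several ingredients are borrowed. The comparison surface is a fundamental piece of the surgered surface in \cite{SZ}, and the final count of the genus also comes from there. Graphical self-expanders are used as barriers in \cite{SZ,HMW}. The minimization follows Courant's treatment of the Douglas problem \cite{Cou}, and the argument for the free sides is in the tradition of Rad\'o \cite{Rado} and Shiffman \cite{Shi}. Hoffman and Meeks \cite{HM88} built embedded minimal surfaces by reflecting annuli across lines. For three coaxial circles in Euclidean space, Costa-type surfaces obtained from an annulus with a petal-shaped boundary like ours appear in \cite{Jor}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection*{Preliminaries}
On a self-expander $\Sigma$ we have
\begin{equation}\label{eq:Lap}
\Delta_\Sigma X=\tfrac12X^\perp,\qquad \Delta_\Sigma|X|^2=4+|X^\perp|^2>0 .
\end{equation}
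Let $B_\rho=\{|X|<\rho\}$. If $\Sigma$ is properly embedded without boundary, then $\rho^{-2}\Hcal^2(\Sigma\cap B_\rho)$ is nondecreasing \cite[(2.7)]{Ding}.

The energy of a map $u$ from a Riemann surface to $(\R^3,g_{Exp})$ is
\[
\Dcal(u):=\frac12\int w|\nabla u|^2,\qquad w:=e^{|u|^2/4}.
\]
It is conformally invariant. It is at least the $g_{Exp}$-area of $u$, with equality if $u$ is (weakly) conformal. We call $u$ \emph{harmonic} if it solves the Euler--Lagrange equation
\begin{equation}\label{eq:harm}
\Div(w\nabla u)=\tfrac14w|\nabla u|^2u .
\end{equation}
The metric $g_{Exp}$ is complete. Its sectional curvature on the plane with Euclidean unit normal $\nu$ is $-e^{-|X|^2/4}\bigl(\frac12+\frac1{16}(X\cdot\nu)^2\bigr)$, which is bounded and negative. Hence the following classical results apply. A \emph{disk spanning} a Jordan curve $\Gamma$ is a $C^0\cap W^{1,2}$ map of the closed unit disk whose boundary values parametrize $\Gamma$ weakly monotonically.

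\begin{theorem}[Morrey \cite{Mor48}; see \cite{KS} for uniqueness]\label{thm:Morrey}
\leavevmode
\begin{enumerate}[(i)]
\item Let $v$ be a bounded $W^{1,2}$ map of a compact annulus with continuous trace. Exactly one map with this trace minimizes $\Dcal$. It is harmonic in the interior and continuous up to the boundary.
\item Among the disks spanning a piecewise smooth Jordan curve, one minimizes $\Dcal$. Every such minimizer is conformal and also minimizes $g_{Exp}$-area. We call it a \emph{least area disk}.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Hel,Mor66}; Heinz--Hildebrandt \cite{HH}]\label{thm:reg}
A $C^0\cap W^{1,2}$ weak solution of \eqref{eq:harm} is real analytic in the interior. If it is conformal and maps an open boundary arc into a smooth embedded curve, then it is smooth up to that arc.
\end{theorem}

\begin{theorem}[Meeks--Yau {\cite[Theorem 1]{MY}}]\label{thm:MY}
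Let $N$ be a compact domain in a Riemannian $3$-manifold, bounded by finitely many smooth, weakly mean convex faces which meet transversally at interior angles less than $\pi$. Every least area disk in $N$ spanning a Jordan curve in $\partial N$ is injective and has no interior branch points.
\end{theorem}

Two general facts will be used to pass to the limit.

\begin{theorem}[White {\cite[Theorem 1.1]{Whi}}, after Choi--Schoen \cite{CS}]\label{thm:cpt}
Consider properly embedded minimal surfaces in an open subset of a Riemannian $3$-manifold, with locally uniformly bounded area and genus. A subsequence converges, as sets and smoothly away from a discrete set, to a smooth properly embedded minimal surface, with a positive integer multiplicity on each component. The convergence is smooth everywhere along the components of multiplicity one.
\end{theorem}

\begin{theorem}[Bernstein--Wang {\cite[Proposition 3.3]{BW}}]\label{thm:BW}
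Let $\Sigma$ be a properly embedded self-expander and $\Ccal$ a cone with smooth embedded link. If the area measures of $\lambda\Sigma$ converge to that of $\Ccal$ as $\lambda\downarrow0$, then $\lambda\Sigma\to\Ccal$ locally smoothly away from $0$. Moreover, outside a compact set, $\Sigma$ is the normal graph over $\Ccal$ of a function $f$ with $|f|+|\nabla f|=O(1/|X|)$.
\end{theorem}

\subsection*{Notation}
Fix $g\ge1$ and put $k:=g+1\ge2$. Let $P=\{y=0\}$ and $P'$ be the planes containing the two faces of the wedge
\[
W:=\{0\le\theta\le\pi/k\},
\]
and let $\sigma,\sigma'$ be the reflections in them. They generate a group $\Refl$ of order $2k$, and $W$ contains exactly one point of each $\Refl$-orbit. Let $l$ be the horizontal line through $0$ in the direction $\theta=\frac{\pi}{2k}$, and let $\UUU$ be the rotation by $\pi$ about $l$. It preserves $W$ and exchanges $P$ and $P'$. Then
\[
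\Grp=\Grp[g]:=\langle\sigma,\sigma',\UUU\rangle=\Refl\cup\Refl\UUU
\]
is a dihedral group of order $4k$, generated by the two involutions $\sigma'$ and $\UUU$.

Fix $\Ccal\in\Pi[g,100]$, so that $|\phi_i|<\frac1{10}$. Since the sheets are ordered by height, $\Refl$ preserves each of them, while $\UUU$ preserves $\Ccal_2$ and exchanges $\Ccal_1$ and $\Ccal_3$. In Sections~\ref{sec:barriers} and~\ref{sec:compact} we also fix $R>2$ and work in the solid cylinder $Z=Z_R:=\{r\le R\}$. Lengths and distances are Euclidean.

\section{Construction of a foliation by barriers}\label{sec:barriers}

\begin{lemma}\label{lem:fol}
There is a smooth $\Refl$-invariant function $F:Z\to\R$ with $\partial_zF>0$ such that the following hold.
\begin{enumerate}[(i)]
\item Each level set $\Lambda_\tau:=\{F=\tau\}$ is a self-expander, and is the graph of a function $v_\tau$ on $\{r\le R\}$ which is real analytic for $r<R$.
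\item $\partial\Lambda_1=\Ccal_1\cap\partial Z$ and $\partial\Lambda_0=\Ccal_2\cap\partial Z$.
\item $\Lambda_0$ is $\Grp$-invariant and contains $l\cap Z$.
\item $|v_0|,|v_1|\le\frac1{10}\sqrt{r^2+4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $v$ is a self-expander if and only if
\begin{equation}\label{eq:graph}
a^{ij}v_{ij}+\tfrac12(rv_r-v)=0,\qquad a^{ij}:=\delta_{ij}-\frac{v_iv_j}{1+|\nabla v|^2}.
\end{equation}
This equation is invariant under $v\mapsto-v$. The coefficient of $v$ is negative, so the comparison principle holds and the linearized Dirichlet problem is invertible.

Let $\psi$ be smooth on the closed disk. Since $1\le\operatorname{tr}(a^{ij})\le2$, the functions $\psi\pm L(R^2-r^2)$ are a supersolution and a subsolution when $L$ is large. For a solution $v$ with the boundary values of $\psi$, they bound $v$ everywhere and $\nabla v$ on the boundary. Differentiating \eqref{eq:graph} gives equations for $v_x$ and $v_y$ with no zeroth order term, so $\nabla v$ is bounded everywhere. Hence the Dirichlet problem has a unique smooth solution \cite[Theorem 13.8]{GT}, and it is analytic in the interior.

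Let $v_\tau$, $\tau\in\R$, be the solution with boundary values $R\phi_2+\tau R(\phi_1-\phi_2)$. It depends smoothly on $\tau$ by the implicit function theorem, and $\partial_\tau v_\tau>0$ by the maximum principle. For $v=c\sqrt{r^2+m}$ with $c,m>0$,
\[
\frac{c}{\sqrt{r^2+m}}\le a^{ij}v_{ij}\le\frac{2c}{\sqrt{r^2+m}},\qquad
\tfrac12(rv_r-v)=-\frac{cm}{2\sqrt{r^2+m}} .
\]
So $v$ is a supersolution if $m=4$, which gives (iv). It is a subsolution if $m=2$, which shows that $v_\tau\to\pm\infty$ uniformly as $\tau\to\pm\infty$. The graphs therefore foliate $Z$, and this defines $F$. The symmetries follow from uniqueness. Finally, a $\UUU$-invariant graph contains $l\cap Z$.
\end{proof}

Let $\omega$ be the contraction of the volume form of $g_{Exp}$ with the upward $g_{Exp}$-unit normal of the leaves. This $2$-form has $g_{Exp}$-norm one and restricts to the $g_{Exp}$-area form on each leaf. It is closed because the leaves are minimal. Since $Z$ is convex, we can fix a smooth $1$-form $\eta$ on $Z$ with
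\begin{equation}\label{eq:eta}
d\eta=\omega .
\end{equation}

\begin{lemma}\label{lem:mp}
Let $u$ be a conformal harmonic map of a connected open surface $O$ into $Z$. Let $f$ be the composition of $u$ with a linear function, with $R^2-r^2$, or with $\pm(F-c)$ for a constant $c$. If $f\ge0$ and $f\not\equiv0$, then $f>0$ on $O$. If moreover $O$ is a half-disk, $u$ is smooth up to its diameter, and $f$ vanishes at its center, then $\nabla u\ne0$ there.
\end{lemma}

\begin{proof}
It suffices to check that the strong maximum principle and Hopf's lemma apply. For a linear function this follows from \eqref{eq:harm}. The same equation gives $\Div(w\nabla(r^2\circ u))\ge0$.

For $F$, we compute in the metric $g_{Exp}$. The trace of $\operatorname{Hess}F$ on a plane $T$ is smooth in $T$, and it vanishes when $T$ is tangent to a leaf. It is therefore locally bounded by a multiple of the norm of $dF|_T$. As $u$ is conformal and harmonic, in conformal coordinates $(s,t)$ we get
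\[
|\Delta f|=|\operatorname{Hess}F(u_s,u_s)+\operatorname{Hess}F(u_t,u_t)|\le C|\nabla u||\nabla f| .
\]
Thus $\Delta f=\mathbf b\cdot\nabla f$ with $\mathbf b$ locally bounded.
\end{proof}

\section{Self-expanders of genus $g$ in solid cylinders}\label{sec:compact}

The goal of this section is the following.

\begin{proposition}\label{prop:compact}
There is a compact, connected, smoothly embedded, $\Grp$-invariant self-expander $\Sigma_R\subset Z$ of genus $g$ with $\partial\Sigma_R=\Sigma_R\cap\partial Z=\Ccal\cap\partial Z$.
\end{proposition}

\subsection*{The minimization problem}
Let $\alpha$ be the arc of $\partial\Lambda_1$ from $\theta=0$ to $\theta=\frac\pi k$. Let $\beta\subset\Lambda_0$ be the arc which follows $\partial\Lambda_0$ from $\theta=0$ to $\theta=\frac\pi{2k}$, and then follows $l$ to the origin. These are disjoint simple arcs from $P$ to $P'$.

\begin{definition}
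Let $Q_h:=[0,\pi/k]\times[0,h]$, with coordinates $(s,t)$. A map $u\in C^0\cap W^{1,2}(Q_h,\R^3)$ is \emph{admissible} if the following hold.
\begin{enumerate}[(i)]
\item $u(\cdot,h)$ and $u(\cdot,0)$ parametrize $\alpha$ and $\beta$ weakly monotonically, in the directions given above.
\item $u$ maps the left side $\{s=0\}$ into $P$ and the right side $\{s=\pi/k\}$ into $P'$.
\end{enumerate}
Let $\mu$ be the infimum of $\Dcal(u)$ over all $h>0$ and all admissible $u$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[very thick] (0,1.8)--(5,1.8);
\draw[very thick] (0,0)--(5,0);
\draw[dashed] (0,0)--(0,1.8);
\draw[dashed] (5,0)--(5,1.8);
\fill (2.5,0) circle (2pt);
\fill (5,0) circle (2pt);
\node[above] at (2.5,1.8) {$\alpha$};
\node[below] at (1.25,0) {$\beta\cap\partial Z$};
\node[below] at (3.75,0) {$\beta\cap l$};
\node[left] at (0,0.9) {$P$};
\node[right] at (5,0.9) {$P'$};
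\node[right] at (5,0) {$0$};
\node at (2.5,0.9) {$Q_h$};
\end{tikzpicture}
\caption{Where an admissible map sends the sides of $Q_h$.}
\end{figure}

We will use three observations.

\emph{Reflection.} An admissible map extends to an $\Refl$-equivariant map $\hat u$ of the annulus $A_h:=(\R/2\pi\mathbb Z)\times[0,h]$, where $\Refl$ acts on $s$ as it does on $\theta$. The top circle goes to $\partial\Lambda_1$. The bottom circle goes to the boundary of $k$ sectors of $\Lambda_0$, arranged like petals around the origin.

\emph{Projection.} The set $K:=W\cap Z\cap\{|z|\le R\}$ is compact and convex, and it contains $\alpha$, $\beta$ and $0$. The nearest point projection onto $K$ is $1$-Lipschitz and does not increase $|X|$. It maps each of $P,P'$ into itself, since $\pi/k\le\pi/2$. Composition with it therefore preserves admissibility and does not increase $\Dcal$.

\emph{Disks.} Let $\Gamma$ be a Jordan curve made of $\alpha$, $\beta$, an arc in $P$ joining their initial points, and an arc in $P'$ joining their terminal points. A disk with four marked boundary points is conformally equivalent to some $Q_h$ with its vertices. Hence
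\begin{equation}\label{eq:disks}
\mu\le\Dcal(v)\quad\text{for every disk $v$ spanning $\Gamma$.}
\end{equation}

The next lemma is the only place where the flatness of the cone is used. Put
\[
a:=E[\Lambda_1\cap W],\qquad b:=E\bigl[\Lambda_0\cap\{0\le\theta\le\tfrac\pi{2k}\}\bigr].
\]

\begin{lemma}\label{lem:Douglas}
$\mu<a+b$.
\end{lemma}

\begin{proof}
Start with the wall $T:=W\cap\{r=2,\ 0\le F\le1\}$. Attach $\Lambda_1\cap W\cap\{r\ge2\}$ along its upper edge. Along the two halves of its lower edge attach
\[
\Lambda_0\cap\{r\ge2,\ 0\le\theta\le\tfrac\pi{2k}\}\quad\text{and}\quad
\Lambda_0\cap\{r\le2,\ \tfrac\pi{2k}\le\theta\le\tfrac\pi k\}.
\]
The result is a piecewise smooth disk $S$ bounded by a curve as in \eqref{eq:disks}. By Theorem~\ref{thm:Morrey}(ii), $\mu\le E[S]$. The last two pieces have total area $b$, because $\Lambda_0$ is $\UUU$-invariant. By Lemma~\ref{lem:fol}(iv), $|z|<0.3$ on $T$. Therefore
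\begin{align*}
E[S]-a-b&=E[T]-E[\Lambda_1\cap W\cap\{r\le2\}]\\
&\le\frac{2\pi}k\cdot0.6\,e^{1.0225}-\frac\pi k\int_0^2e^{r^2/4}r\,dr
<\frac\pi k\,(3.34-3.43)<0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:exist}
There is an admissible map $u:Q_h\to K$ with $\Dcal(u)=\mu$ whose extension $\hat u$ is harmonic and conformal in the interior of $A_h$.
\end{lemma}

\begin{proof}
By projection and Lemma~\ref{lem:Douglas}, there are $\kappa>0$ and a minimizing sequence $u_n:Q_{h_n}\to K$ with $\Dcal(u_n)\le a+b-\kappa$.

\emph{Step 1: there is no short path across the rectangle.} Let $\gamma$ be a path from the left side of $Q_{h_n}$ to the right side, of one of two kinds: a horizontal segment, or a quarter circle about $(0,0)$ followed by the rest of the bottom side. We claim that
\begin{equation}\label{eq:cohesion}
\length(u_n\circ\gamma)\ge c_0:=\frac{\kappa}{2\max_K|\eta|}.
\end{equation}
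We may assume that the length is finite. The reflections of $\gamma$ form a loop $\hat\gamma$ in $A_{h_n}$. Put $I:=\int_{\hat u_n\circ\hat\gamma}\eta$. By \eqref{eq:eta}, the integrals of $\eta$ over the images of the top and bottom circles are $2ka$ and $2kb$. Apply Stokes' formula to $\hat u_n^*\omega$ above and below $\hat\gamma$. Since $\omega$ has norm one,
\[
2k\,\Dcal(u_n)\ge|2ka-I|+|2kb-I|\ge2k(a+b)-2|I| .
\]
Thus $k\kappa\le|I|\le2k\max_K|\eta|\cdot\length(u_n\circ\gamma)$, which is \eqref{eq:cohesion}.

(We used $\int df_1\wedge df_2=\int_\partial f_1\,df_2$ on Lipschitz domains, for $f_1,f_2\in C^0\cap W^{1,2}$ with $f_2$ of bounded variation on the boundary. For smooth $f_1$ this is integration by parts. In general, approximate $f_1$ uniformly and in $W^{1,2}$.)

\emph{Step 2: the heights converge.} Apply the Cauchy--Schwarz inequality on horizontal and on vertical segments. With \eqref{eq:cohesion} this gives
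\[
c_0^2\,h_n\le\frac{2\pi}k\Dcal(u_n),\qquad \frac\pi k\dist(\alpha,\beta)^2\le2h_n\Dcal(u_n).
\]
So we may assume that $h_n\to h\in(0,\infty)$.

\emph{Step 3: the maps $u_n(\cdot,0)$ and $u_n(\cdot,h_n)$ are equicontinuous.} Fix $s\in[0,\pi/k]$, and let $p$ be $(s,0)$ or $(s,h_n)$. For small $\varepsilon$, the Courant--Lebesgue lemma gives a circular crosscut of $Q_{h_n}$ about $p$, of radius in $(\varepsilon^2,\varepsilon)$, whose image has length at most $C|\log\varepsilon|^{-1/2}$. It cuts off an interval of the horizontal side through $p$, which $u_n$ maps monotonically onto a subarc of $\alpha$ or $\beta$. As these arcs are simple, it suffices to show that the two ends of the subarc are close when $\varepsilon$ is small, uniformly in $n$.

If $p$ is not a vertex, the two ends are joined by the image of the crosscut. If $p$ is a vertex, one end is $u_n(p)$, and the other is close to the plane $P$ or $P'$ assigned to the vertical side through $p$. Each of $\alpha\cap P$, $\alpha\cap P'$ and $\beta\cap P'$ is a single point, which settles three vertices. For $p=(0,0)$, the set $\beta\cap P$ consists of $u_n(p)$ and the origin. If the other end were close to the origin, the crosscut followed by the rest of the bottom side would violate \eqref{eq:cohesion}. So it is close to $u_n(p)$.

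\emph{Step 4: the minimizer.} A subsequence of the maps $\hat u_n(s,h_nt/h)$ converges weakly in $W^{1,2}(A_h)$, almost everywhere, and uniformly on $\partial A_h$. By lower semicontinuity, the limit has energy at most $2k\mu$. Let $\hat u$ be the minimizer with the same trace given by Theorem~\ref{thm:Morrey}(i). By uniqueness it is $\Refl$-equivariant. So $u:=\hat u|_{Q_h}$ is admissible and $\Dcal(u)=\mu$. Projecting $u$ to $K$ and reflecting gives another minimizer with the same trace. By uniqueness again, $u(Q_h)\subset K$.

\emph{Step 5: conformality.} Let $\xi:\mathbb C\to\mathbb C$ be smooth. For small $\varepsilon$, the quadrilateral $(\mathrm{id}+\varepsilon\xi)(Q_h)$ is conformally equivalent to some $Q_{h'}$. Hence $u\circ(\mathrm{id}+\varepsilon\xi)^{-1}$ has energy at least $\mu$. Differentiating at $\varepsilon=0$ gives
\[
\operatorname{Re}\int_{Q_h}w\bigl(|u_s|^2-|u_t|^2-2i\,u_s\cdot u_t\bigr)\,\bar\partial\xi\,ds\,dt=0 .
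\]
Every test function is of the form $\bar\partial\xi$, so $u$ is conformal.
\end{proof}

\subsection*{Embeddedness and reflection}
Let $u$ be given by Lemma~\ref{lem:exist}, and write $Q=Q_h$.

\begin{lemma}\label{lem:Jordan}
The following hold.
\begin{enumerate}[(i)]
\item If $0<t<h$, then $u(s,t)\in\{r<R,\ 0<F<1\}$. This point lies in $P$ only if $s=0$, and in $P'$ only if $s=\pi/k$.
\item $F\circ u$ is strictly increasing along the left and right sides of $Q$.
\item $u$ is injective on $\partial Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f:=F\circ\hat u$ is $0$ on the bottom circle and $1$ on the top circle. Lemma~\ref{lem:mp} gives $0<f<1$ and $r\circ\hat u<R$ between them. Since $u(Q)\subset W$, the function $y\circ\hat u$ is nonnegative on $(0,\pi)\times(0,h)$. It is not identically zero, so it is positive there. This is the assertion for $P$, and the argument for $P'$ is the same.

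(ii) We treat the left side; the right side is the same. Suppose that $f(0,t_1)>c>f(0,t_2)$ with $0<t_1<t_2<h$. By Lemma~\ref{lem:mp}, the component of $\{f>c\}$ containing $(0,t_1)$ reaches the top circle. Likewise, the component of $\{f<c\}$ containing $(0,t_2)$ reaches the bottom circle. Fold $A_h$ onto $Q$ by the reflections, which preserve $f$. We obtain a path in $Q\cap\{f>c\}$ from $(0,t_1)$ to the top side, and a path in $Q\cap\{f<c\}$ from $(0,t_2)$ to the bottom side. Their endpoints alternate on $\partial Q$, so they intersect, which is absurd. Thus $f(0,\cdot)$ is nondecreasing.

If $f(0,\cdot)=c$ on an interval, then $z-v_c(x,y)$ vanishes at $u(0,t)$ for $t$ in that interval. By analyticity it does so for all $t\in(0,h)$. This contradicts $f(0,0)\ne f(0,h)$.

(iii) By (i), (ii) and weak monotonicity, it remains to show that $u$ is not constant on an interval of the top or bottom side. If it were, it would be smooth up to that interval by Theorem~\ref{thm:reg}, with $\nabla u=0$ there by conformality. Its extension across the interval by a constant would be a $C^1$ weak solution of \eqref{eq:harm}, hence analytic. So $u$ would be constant.
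\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
\emph{Step 1: the abstract surface.} Let $J$ be the interval of the bottom side which $u$ maps into $l$. It ends at the vertex $o:=(\pi/k,0)$, and $u(o)=0$. Regard $Q$ as a pentagon with $J$ as one edge. Label the left side, the right side and $J$ by $\sigma$, $\sigma'$ and $\UUU$ respectively. Form $M$ from $\Grp\times Q$ by identifying $(\varphi,p)$ with $(\varphi\iota,p)$ whenever $p$ lies on an edge labeled $\iota$. Define
\[
\Psi:M\to Z,\qquad\Psi(\varphi,p):=\varphi(u(p)).
\]
The labels at $o$ generate $\Grp$, so all $4k$ pentagons are glued cyclically around $o$. At each of the other four vertices they are glued in pairs. Thus $M$ is a compact connected surface with boundary, and
\begin{equation}\label{eq:chi}
\chi(M)=(1+4\cdot2k)-(3\cdot2k+2\cdot4k)+4k=1-2k .
\end{equation}
The flat pentagons give $M$ a conformal structure, with a power of the flat complex coordinate as a chart at each vertex. The map $\Psi$ is continuous and conformal, has finite energy, and sends $\partial M$ onto $\Ccal\cap\partial Z$.

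\emph{Step 2: $\Psi$ is smooth.} It is harmonic across the left and right sides because $\hat u$ is. By Theorem~\ref{thm:reg}, $u$ is smooth up to the interior of $J$. There $u_s$ is parallel to $l$, so $u_t\perp l$ by conformality. Hence the extension of $u$ by $\UUU u(s,-t)$ is $C^1$, and so it is weakly harmonic. Since a point has zero capacity, $\Psi$ is also weakly harmonic across $o$. By Theorem~\ref{thm:reg}, $\Psi$ is smooth on $M$, including $\partial M$.

\emph{Step 3: there are no branch points on the edges.} Apply the last assertion of Lemma~\ref{lem:mp}. Along $\partial M$ use $R^2-r^2$, and along the interior of $J$ use $F$. Along the interiors of the left and right sides use linear functions vanishing on $P$ and $P'$. At $o$ use $y$: the pentagons $\{\varphi\}\times Q$ with $\varphi(W)\subset\{y\ge0\}$ are $2k$ consecutive ones, so they form a half-disk in the chart at $o$.

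\emph{Step 4: $u$ is an embedding.} Consider
\[
N:=W\cap Z\cap\{0\le F\le1\}.
\]
Four of its faces lie in $P$, $P'$, $\Lambda_0$ and $\Lambda_1$, and are minimal for $g_{Exp}$. The fifth lies in $\partial Z$, and is mean convex because $Z$ is convex and the weight increases outward. The faces meet transversally at interior angles less than $\pi$. By Lemma~\ref{lem:Jordan} and Steps 2 and 3, $u(Q)\subset N$, and $\Gamma:=u(\partial Q)$ is a piecewise smooth Jordan curve in $\partial N$. By \eqref{eq:disks}, $u$ is, up to a conformal change of variables, a least area disk spanning $\Gamma$. By Theorem~\ref{thm:MY}, it is injective and has no interior branch points.

\emph{Step 5: $\Psi$ is injective.} Suppose that $\varphi(u(p))=u(q)$. If $\varphi\in\Refl$, then $u(p)=u(q)$, as both points lie in $W$. If $\varphi\in\Refl\UUU$, then $\UUU u(p)=u(q)$ for the same reason. Since $\UUU$ exchanges the two sides of $\Lambda_0$, both points then lie in $u(Q)\cap\Lambda_0=\beta$. But $\beta\cap\UUU\beta\subset l$, so again $u(p)=u(q)$.

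In either case $p=q$, and $\varphi$ fixes $u(p)$. The stabilizer of a point of $W$ is generated by those of $\sigma,\sigma',\UUU$ which fix it. By Lemma~\ref{lem:Jordan}(i) and the definition of $\alpha$ and $\beta$, for $p\ne o$ these are the labels of the edges containing $p$. For $p=o$ the labels generate $\Grp$. Hence $(\varphi,p)$ and $(\mathrm{id},q)$ are the same point of $M$.

Thus $\Sigma_R:=\Psi(M)$ is a connected, embedded, $\Grp$-invariant self-expander which meets $\partial Z$ exactly in its three boundary curves. It is orientable, being properly embedded in the simply connected domain $Z$. By \eqref{eq:chi}, its genus is $k-1=g$.
\end{proof}

\section{Complete self-expanders of genus $g$ with three ends}

We need two standard estimates which are uniform in $R$. The first is comparison with shrinking spheres, and the second is the extended monotonicity formula (cf.\ \cite{EWW}).

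\begin{lemma}\label{lem:est}
The surfaces $\Sigma_R$ satisfy the following.
\begin{enumerate}[(i)]
\item $\dist(p,\Ccal)\le2$ for every $p\in\Sigma_R$.
\item $\Hcal^2(\Sigma_R\cap B_\rho)\le\Hcal^2(\Ccal\cap B_\rho)$ for $0<\rho<R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Lap}, the function $\zeta(X,t):=|\sqrt t\,X-p|^2+4t$ satisfies
\[
t\,\partial_t\zeta=\Delta_{\Sigma_R}\zeta+\tfrac12X\cdot\nabla_{\Sigma_R}\zeta\quad\text{on }\Sigma_R\times(0,1].
\]
If $t=0$ or $X\in\partial\Sigma_R$, then $\sqrt t\,X\in\Ccal$, and so $\zeta\ge\dist(p,\Ccal)^2$. The parabolic maximum principle gives $4=\zeta(p,1)\ge\dist(p,\Ccal)^2$.

(ii) Let $Y:=X/\max(|X|,\rho)^2$. Its tangential divergence is $2/\rho^2$ in $B_\rho$ and $2|X^\perp|^2/|X|^4\ge0$ outside. Also $Y\cdot X^\perp\ge0$. If $\mathbf t$ is the unit tangent of $\partial\Sigma_R$, the divergence theorem gives
\[
\frac2{\rho^2}\Hcal^2(\Sigma_R\cap B_\rho)\le\int_{\partial\Sigma_R}\frac{|X\times\mathbf t|}{|X|^2}
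=\Hcal^1(\Ccal\cap\partial B_1)=\frac2{\rho^2}\Hcal^2(\Ccal\cap B_\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:est}(ii), Theorem~\ref{thm:cpt} and a diagonal argument, the $\Sigma_R$ converge along a sequence $R\to\infty$ to a properly embedded, hence complete, $\Grp$-invariant self-expander $\Sigma$. If its components $\Sigma^j$ have multiplicities $m_j\ge1$, then
\begin{equation}\label{eq:upper}
\sum_jm_j\Hcal^2(\Sigma^j\cap B_\rho)\le\Hcal^2(\Ccal\cap B_\rho)\quad\text{for all }\rho>0.
\end{equation}

\emph{Step 1: the asymptotic cone.} For $p\in\Ccal$ with $|p|$ large, let $I_p$ be the segment of length $6$ which is centered at $p$ and normal to $\Ccal$. Each point of $I_p$ has $p$ as its unique nearest point in $\Ccal$. By Lemma~\ref{lem:est}(i), the endpoints of $I_p$ avoid $\Sigma_R\cup(\Ccal\setminus Z_R)$, which is a properly embedded surface without boundary. So the mod $2$ intersection number of $I_p$ with this surface does not change as $p$ moves outward along its ray. Far out it equals $1$. Hence $I_p$ meets $\Sigma_R$ whenever $R>|p|+3$, and therefore it meets $\Sigma$.

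Thus the nearest point projection of $\Sigma$ covers $\Ccal$ outside a compact set. Along $I_p$, its differential has norm at most $1+O(1/|p|)$. By the area formula, every subsequential limit, as $\lambda\downarrow0$, of the area measures of $\lambda\Sigma$ is at least the area measure of $\Ccal$. By \eqref{eq:upper} the two are equal. Theorem~\ref{thm:BW} now gives the asserted asymptotics.

\emph{Step 2: multiplicity one.} By Step 1 and \eqref{eq:upper}, $(m_j-1)\Hcal^2(\Sigma^j\cap B_\rho)=o(\rho^2)$ as $\rho\to\infty$. But $\rho^{-2}\Hcal^2(\Sigma^j\cap B_\rho)$ is nondecreasing and eventually positive. So $m_j=1$ for all $j$, and $\Sigma_R\to\Sigma$ smoothly on compact sets.

\emph{Step 3: topology.} Fix $\rho$ so large that, outside $B_\rho$, the closed $2$-neighborhoods of the $\Ccal_i$ are disjoint from each other and from the $z$-axis. By Step 1, we may also assume that $\Sigma$ is transverse to $\partial B_\rho$, and that $\Sigma\setminus B_\rho$ consists of three annular ends, one near each $\Ccal_i$. For large $R$ in our sequence, $\Sigma_R\cap\overline{B_\rho}$ is diffeomorphic to $\Sigma\cap\overline{B_\rho}$. Moreover,
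\[
\Sigma_R\setminus B_\rho=S_1\sqcup S_2\sqcup S_3,
\]
where $S_i$ lies within distance $2$ of $\Ccal_i$ and has exactly two boundary circles, one on $\partial B_\rho$ and one on $\partial Z_R$.

By \eqref{eq:Lap}, $|X|$ has no interior maximum, so every component of $S_i$ contains the outer circle. Hence $S_i$ is connected. The group of rotations about the $z$-axis by multiples of $2\pi/k$ acts freely on $S_i$. It preserves each boundary circle and the direction of the outer one, so it preserves orientation. The quotient is therefore orientable with two boundary circles. If its genus is $g'$, then $-2\operatorname{genus}(S_i)=\chi(S_i)=-2kg'$. Since $\operatorname{genus}(S_i)\le g<k$, we conclude that $S_i$ is an annulus.

So $\Sigma_R\cap\overline{B_\rho}$ is obtained from $\Sigma_R$ by removing three boundary collars. It is therefore connected and of genus $g$, and the same is true of $\Sigma$.
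\end{proof}

\end{document}
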